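\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\nats}{\mathbb{N}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\seq}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\Span}[1]{\langle #1 \rangle}
\newcommand{\ord}{\mathrm{ord}}
\renewcommand{\vec}[1]{\mathbf{#1}}

\title{On the Recognition Problem for Gorenstein and Cohen--Macaulay Monomial Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a classical theorem of Kunz, an affine monomial curve is Gorenstein iff its numerical semigroup is symmetric. We show that it is coNP-hard to decide whether given numbers, encoded in binary, generate a symmetric semigroup. Hence there is no polynomial-time test for symmetry unless $\mathrm{P}=\mathrm{NP}$. The same construction shows that computing the type of a numerical semigroup is \#P-hard. We furthermore show that it is $\Pi_2^p$-complete to decide whether a projective monomial curve is arithmetically Cohen--Macaulay, and likewise whether an affine monomial curve has a Cohen--Macaulay tangent cone.
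\end{abstract}

\section{Introduction}

A monomial curve is specified by a finite list of exponents. The recognition problem for a property of such curves is to decide, from this list, whether the curve has the property.

The Gorenstein property has a particularly simple arithmetical meaning. An affine monomial curve is Gorenstein iff the numerical semigroup $S$ generated by its exponents is symmetric, i.e., iff some reflection of $\ints$ exchanges $S$ with its complement~\cite{K1970}. Symmetric semigroups were described by Herzog~\cite{H1970} for three generators and by Bresinsky~\cite{B1975} for four. The subclass of complete intersections has a recursive description~\cite{D1976} and a dedicated recognition algorithm~\cite{BGS2007}. For a fixed number of generators, symmetry can be tested in polynomial time by comparing the largest gap~\cite{K1992} with the number of gaps~\cite{BW2003}. For a variable number of generators, both quantities are hard to compute~\cite{RA1996,M2016a,M2016b}. This does not exclude a different and efficient test, because symmetric semigroups form a very restricted class. To our knowledge, it has been open whether such a test exists.

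The corresponding question for the Cohen--Macaulay property goes back to Gr\"obner~\cite{G1965}, who asked which monomial projections of Veronese varieties are arithmetically Cohen--Macaulay. Projective monomial curves are the $1$-dimensional case. Curves in $\mathbb{P}^3$ are well understood~\cite{BSV1984}. The general criteria~\cite{GSW1976,CN1983,HS2018} refer to Ap\'ery sets, Gr\"obner bases or similar objects, which need not have polynomial size. The same is true of the criterion for tangent cones in~\cite{G1982}.

With numbers encoded in binary, we obtain the following results:
\begin{enumerate}
\item
The recognition of symmetric numerical semigroups is coNP-hard. So is the recognition of irreducible and of almost symmetric ones. Computing the type is \#P-hard.
\item
The recognition of arithmetically Cohen--Macaulay projective monomial curves is $\Pi_2^p$-complete. So is the recognition of affine monomial curves with a Cohen--Macaulay tangent cone.
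\end{enumerate}
The first result answers the question about an efficient test for symmetry in the negative, unless $\mathrm{P}=\mathrm{NP}$. It does not identify the exact complexity class: our upper bound is $\Pi_2^p$. The second result implies that, unless the polynomial hierarchy collapses, no solution of Gr\"obner's problem for curves can provide efficiently checkable certificates for all positive instances, or for all negative ones.

The proofs pass through two intermediate statements:
\begin{itemize}
\item
It is coNP-hard to decide whether two relative ideals of a symmetric semigroup are dual to each other.
\item
The local postage stamp problem is $\Pi_2^p$-hard even under the promise that the reflected set of denominations is efficient.
\end{itemize}
The first of these is a dualization problem in a partial order. Such problems can be solved in quasi-polynomial time on the Boolean cube~\cite{FK1996} and are hard on general, succinctly given lattices~\cite{BK2017}. Our task is to produce hard instances within the divisibility order of a symmetric semigroup.

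Section~\ref{sec:facts} collects the definitions and the known criteria. Section~\ref{sec:main-results} contains the reductions. The results on the Cohen--Macaulay property use a theorem from a preprint of Matsubara, for which we supply a short proof in Section~\ref{sec:frobenius}. Section~\ref{sec:open} lists what remains open.

\section{Definitions, Notations and Facts} \label{sec:facts}

All numbers are encoded in binary. Hardness of decision problems refers to deterministic polynomial-time many-one reductions, and \#P-hardness refers to polynomial-time Turing reductions. Intervals are intervals of integers. For sets of numbers or vectors, $X+Y$ is the set of all sums $x+y$, and $\Span{X}$ is the set of all finite sums of elements of $X$, including the empty sum $0$. We write $c\cdot X=\{cx: x\in X\}$ and $c-X=\{c-x:x\in X\}$. The $i$-th component of a vector $\vec{v}$ is $v_i$ or $\vec{v}[i]$, the $i$-th unit vector is $\vec{u_i}$, and $\vec{1}$ is the all-ones vector.

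\subsection{Numerical Semigroups}

A {\em numerical semigroup} is a set $S=\Span{Y}$ where $Y$ is a finite set of positive integers with greatest common divisor $1$. As an input, $S$ is given by $Y$. The {\em Frobenius number} $F(S)$ is the largest integer outside $S$. It is smaller than $(\max Y)^2$. The {\em multiplicity} of $S$ is $\min Y$. A general reference is~\cite{RG2009}.

We write $x \preceq y$ if $y-x\in S$. For $y\in S$, the elements of
\[ D(y)=\{x\in S: x\preceq y\} \]
are the {\em divisors} of $y$. On $S^n$, these notions are understood componentwise.

\begin{definition}
An integer $z$ is a {\em hole} of $S$ if neither $z$ nor $F(S)-z$ belongs to $S$. The semigroup is {\em symmetric} if it has no holes. An integer $z\notin S$ is a {\em pseudo-Frobenius number} if $z+s\in S$ for all $s\in S\sm\{0\}$. The {\em type} of $S$ is the number of its pseudo-Frobenius numbers. The semigroup is {\em almost symmetric} if every hole is a pseudo-Frobenius number.
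\end{definition}

See~\cite{FGH1987,BF1997} for these notions. A numerical semigroup is {\em irreducible} if it is not the intersection of two strictly larger ones. Symmetric semigroups are irreducible, and irreducible ones are almost symmetric~\cite{RG2009,BF1997}.

Suppose that there is an integer $f$ such that, for every $z\in\ints$, exactly one of $z$ and $f-z$ belongs to $S$. Taking $z\le0$ shows that $f=F(S)$, so $S$ is symmetric. We will also use the following standard fact.

\begin{lemma} \label{lem:holes}
The pseudo-Frobenius numbers of $S$ other than $F(S)$ are precisely the $\preceq$-maximal holes. In particular, $S$ is symmetric iff its type is $1$.
\end{lemma}

\begin{proof}
Let $z\ne F(S)$ be a pseudo-Frobenius number. Then $F(S)-z\notin S$, since otherwise $F(S)=z+(F(S)-z)\in S$. Hence $z$ is a hole, and it is clearly maximal. Conversely, let $z$ be a hole and $s\in S\sm\{0\}$. Then $F(S)-z-s\notin S$, so $z+s$ is either a hole or an element of $S$. If $z$ is maximal, the latter holds. Finally, the set of holes is finite because it is contained in $[0,F(S)]$.
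\end{proof}

\subsection{Monomial Curves}

Fix a field $\Bbbk$. The {\em affine monomial curve} of a numerical semigroup $S$ has the coordinate ring $\Bbbk[t^s: s\in S]$. It is Gorenstein iff $S$ is symmetric~\cite{K1970}. Its {\em tangent cone} is given by the associated graded ring at the origin. For $s\in S$, let $\ord(s)$ be the largest number of summands in a representation of $s$ as a sum of positive generators. This number does not depend on the generating set.

Let $A\subset\nats_0$ be finite with $0\in A$, $\gcd(A)=1$ and $d=\max A$. The {\em projective monomial curve} of $A$ has the homogeneous coordinate ring $\Bbbk[s^{d-a}t^a: a\in A]$. The curve is {\em arithmetically Cohen--Macaulay} if this ring is Cohen--Macaulay. For $x\in\ints$, let $\ell_A(x)$ be the smallest number of elements of $A$, with repetitions, that add up to $x$. We set $\ell_A(x)=\infty$ if $x\notin\Span{A}$.

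\begin{theorem}[\cite{GSW1976,CN1983,G1982}] \label{th:criteria}
\mbox{}
\begin{enumerate}
\item
The projective monomial curve of $A$ is arithmetically Cohen--Macaulay iff
\begin{equation} \label{eq:acm}
\forall x\in\Span{A}:\ \ell_A(x+d)=\ell_A(x)+1 \enspace .
\end{equation}
\item
If $S$ has multiplicity $m$, then its tangent cone is Cohen--Macaulay iff
\begin{equation} \label{eq:cone}
\forall s\in S:\ \ord(s+m)=\ord(s)+1 \enspace .
\end{equation}
\end{enumerate}
\end{theorem}

The first criterion is usually stated for the semigroup $\Gamma=\{(x,h)\in\ints^2: \ell_A(x)\le h\}$, namely as follows: if $(x,h+1)$ and $(x+d,h+1)$ belong to $\Gamma$, then so does $(x,h)$. This is the same as~(\ref{eq:acm}), because $\ell_A(x+d)\le\ell_A(x)+1$ always holds.

\begin{lemma} \label{lem:upper}
Symmetry, condition~(\ref{eq:acm}) and condition~(\ref{eq:cone}) can each be decided in $\Pi_2^p$.
\end{lemma}

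\begin{proof}
A representation of a number is written as a vector of multiplicities in binary.

By Lemma~\ref{lem:holes}, $\Span{Y}$ fails to be symmetric iff there exist two distinct integers $z$ of polynomial length, together with representations of $z+y$ for all $y\in Y$, such that neither $z$ has a representation. This is a $\Sigma_2^p$-statement.

For the other two conditions, recall that any $k$ integers have a nonempty subsum divisible by $k$. If~(\ref{eq:acm}) fails at $x$, then a shortest representation of $x+d$ does not use $d$. It has fewer than $d$ summands, since a subsum divisible by $d$ could be replaced by fewer copies of $d$. Thus $x<d^2$. Similarly, if~(\ref{eq:cone}) fails at $s$, then a longest representation of $s+m$ does not use $m$ and has fewer than $m$ summands. Thus $s<m\cdot\max Y$.

Now~(\ref{eq:acm}) says that, for all $x<d^2$ and all representations of $x$ and of $x+d$, there exists a representation of $x$ that is shorter than the given one of $x+d$. Likewise,~(\ref{eq:cone}) says that, for all $s<m\cdot\max Y$ and all representations of $s$ and of $s+m$, there exists a representation of $s$ with at most one summand fewer than the given one of $s+m$. Both are $\Pi_2^p$-statements.
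\end{proof}

\subsection{Hard Problems}

Deciding whether a DNF-formula is a tautology is coNP-complete~\cite{C1971}, and counting its falsifying assignments is \#P-complete~\cite{V1979}. Deciding the truth of $\forall X_1\exists X_2:\psi(X_1,X_2)$ is $\Pi_2^p$-complete for 3-CNF-formulas $\psi$~\cite{S1977,W1976}. Our reductions for the Cohen--Macaulay property start from the following decision version of the Frobenius problem.

\begin{theorem}[\cite{M2016a}] \label{th:frobenius}
Given a finite set $Y$ of positive integers and an integer $\theta\ge1$, it is $\Pi_2^p$-hard to decide whether $[\theta,\infty)\seq\Span{Y}$.
\end{theorem}

A proof is found in Section~\ref{sec:frobenius}.

\section{Main Results} \label{sec:main-results}

We begin with symmetry. The first lemma provides a small symmetric semigroup that will represent one Boolean variable. The elements $x_0,x_1$ stand for the truth values. The element $e_j$ accepts both truth values, and each of its further nonzero divisors reveals the index $j$. We use the doubling construction of Rosales and Garc\'{\i}a-S\'anchez~\cite{RG2008} to make the semigroup symmetric.

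\begin{lemma} \label{lem:local}
Given $r\ge1$, one can construct in time polynomial in $r$ a symmetric numerical semigroup $R$ with $f:=F(R)=O(r)$, and distinct positive elements $x_0,x_1,e_1,\ldots,e_r$ of $R$ below $f$, such that the following holds with $E=\{0,x_0,x_1\}$:
\begin{enumerate}
\item
$D(x_0)=\{0,x_0\}$ and $D(x_1)=\{0,x_1\}$.
\item
$E\seq D(e_j)$ for all $j$, and the sets $D(e_1)\sm E,\ldots,D(e_r)\sm E$ are pairwise disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $N=4r+2$ and $c_j=N+2r+2j$ for $j=1,\ldots,r$. Let
\[ R' = \Span{N,\,N+1,\,c_1,\,c_1+1,\,\ldots,\,c_r,\,c_r+1}\cup[3N,\infty) \enspace . \]
The listed generators lie in $[N,2N-1]$, so each of them has only itself and $0$ as divisors. The number $e'_j=N+c_j+1$ lies in $[2N,3N-1]$, so each of its representations consists of two listed generators. Since $2(N+1)<e'_j<2c_1$, exactly one of the two is $N$ or $N+1$. The divisors of $e'_j$ in $R'$ are therefore
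\begin{equation} \label{eq:divisors}
0,\ N,\ N+1,\ c_j,\ c_j+1,\ e'_j \enspace .
\end{equation}

Now set $f=12N+1$ and
\[ R = (2\cdot R')\ \cup\ \{z\in\ints:\ z\mbox{ is odd and }(f-z)/2\notin R'\} \enspace . \]
Every odd element of $R$ exceeds $6N$. Hence the sum of two odd elements belongs to $2\cdot R'$. If $z\in R$ is odd and $s\in R'$, then $(f-z)/2-s\notin R'$, and hence $z+2s\in R$. Thus $R$ is closed under addition. By definition, exactly one of $z$ and $f-z$ belongs to $R$ for each $z\in\ints$. So $R$ is a symmetric numerical semigroup with Frobenius number $f$.

Set $x_0=2N$, $x_1=2N+2$ and $e_j=2e'_j$. These numbers are smaller than $6N$, so all their divisors in $R$ are even. Both assertions now follow from the description of the divisors in $R'$, in particular from~(\ref{eq:divisors}).
\end{proof}

The second lemma aggregates $n$ copies of a symmetric semigroup into a single one without changing the divisors of small vectors. The construction is an iterated gluing in the sense of~\cite{D1976,RG2009}.

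\begin{lemma} \label{lem:aggregation}
Let $R$ be a symmetric numerical semigroup with Frobenius number $f\ge1$. Let $q_1,\ldots,q_n>2f+1$ be pairwise coprime and $M=q_1\cdots q_n$. Define
\[ \varphi(\vec{v})=\sum_{i=1}^{n}\frac{M}{q_i}v_i\ \mbox{ and }\ T=\varphi(R^n) \enspace . \]
\begin{enumerate}
\item
$T$ is a symmetric numerical semigroup with $F(T)=\varphi(f\cdot\vec{1})+(n-1)M$.
\item
If $\vec{v}\in[0,2f+1]^n$, $\vec{w}\in\nats_0^n$ and $\varphi(\vec{w})=\varphi(\vec{v})$, then $\vec{w}=\vec{v}$. Consequently, for $\vec{v}\in R^n\cap[0,2f+1]^n$ and $\vec{w}\in R^n$, we have $\varphi(\vec{w})\preceq\varphi(\vec{v})$ in $T$ iff $\vec{w}\preceq\vec{v}$ in $R^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $q_i\in R$, the set $W_i=\{w\in R: w-q_i\notin R\}$ is a complete residue system modulo $q_i$, and $R=W_i+q_i\cdot\nats_0$. By the Chinese remainder theorem, every integer $z$ has a unique representation
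\[ z=\varphi(\vec{w})+kM\ \mbox{ with }\ \vec{w}\in W_1\times\cdots\times W_n,\ k\in\ints \enspace , \]
and $z\in T$ iff $k\ge0$. The symmetry of $R$ shows that $w'_i=f+q_i-w_i$ again belongs to $W_i$. We have
\[ \varphi(f\cdot\vec{1})+(n-1)M-z=\varphi(\vec{w'})+(-1-k)M \enspace . \]
Exactly one of $k$ and $-1-k$ is non-negative, which proves the first assertion.

For the second one, reduction modulo $q_i$ yields $w_i\equiv v_i\pmod{q_i}$. As $w_i\ge0$ and $0\le v_i<q_i$, we get $w_i\ge v_i$ for all $i$. Then $\varphi(\vec{w})=\varphi(\vec{v})$ forces $\vec{w}=\vec{v}$. The statement on divisors follows by applying this to $\vec{w}+\vec{w''}$ with $\vec{w''}\in R^n$.
\end{proof}

\begin{theorem} \label{th:symmetric}
Deciding whether a given numerical semigroup is symmetric is coNP-hard.
\end{theorem}

\begin{proof}
Let $\psi=\tau_1\vee\ldots\vee\tau_r$ be a DNF-formula in the variables $X_1,\ldots,X_n$. We may assume that $n,r\ge1$ and that no term contains a variable twice. We construct a numerical semigroup $S$ that is symmetric iff $\psi$ is a tautology. Stage~1 expresses $\psi$ as a covering problem in $R^n$. Stage~2 turns this into a duality problem for two sets of integers. Stage~3 places these two sets in opposite residue classes of $S$.

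\medskip\noindent{\bf Stage 1.}
Let $R,f,E,x_0,x_1,e_1,\ldots,e_r$ be as in Lemma~\ref{lem:local}, and let $R_0=R\cap[0,2f+1]$. Every element of $R\sm R_0$ has the divisor $f+1$. In particular, $R_0$ generates $R$. For $j=1,\ldots,r$, define $\vec{m_j}\in R_0^n$ by
\[
\vec{m_j}[i]=\left\{\begin{array}{ll}
x_1 & \mbox{if $X_i$ is a literal of $\tau_j$} \\
x_0 & \mbox{if $\overline{X_i}$ is a literal of $\tau_j$} \\
e_j & \mbox{otherwise}
\end{array}\right. \enspace .
\]
Let $\Delta\seq R_0^n$ be the set of all divisors of $\vec{m_1},\ldots,\vec{m_r}$.

We call the vectors in $E^n$ {\em essential} and identify them with partial assignments: the entry $x_b$ assigns the value $b$, and the entry $0$ assigns no value. By Lemma~\ref{lem:local}, divisors of essential vectors are essential, and $\preceq$ is the extension order on $E^n$. Moreover, an essential vector divides $\vec{m_j}$ iff it makes no literal of $\tau_j$ false. Hence
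\[ H=E^n\sm\Delta \]
is the set of partial assignments that make some literal false in every term, and
\begin{equation} \label{eq:tautology}
\psi\mbox{ is a tautology}\ \Leftrightarrow\ H=\emptyset \enspace .
\end{equation}

Let $G$ be the set of all inessential vectors in $R_0^n\sm\Delta$ with at most two nonzero components. It has $O(n^2r^2)$ elements and can be listed in polynomial time.
\begin{description}
\item[Claim 1:]
$R^n$ is the disjoint union of $\Delta$, $H$ and $G+R^n$.
\item[Proof of Claim 1:]
The set $\Delta\cup H=\Delta\cup E^n$ is closed under taking divisors and does not meet $G$. So it does not meet $G+R^n$. It remains to show that every inessential $\vec{v}\in R^n\sm\Delta$ has a divisor in $G$.

If some $v_i$ lies outside $R_0$, then $(f+1)\cdot\vec{u_i}$ is such a divisor. Assume therefore that $\vec{v}\in R_0^n$, and pick $i$ with $v_i\notin E$. If $v_i$ divides none of $e_1,\ldots,e_r$, then $v_i\cdot\vec{u_i}\in G$. Otherwise $v_i$ divides $e_j$ for exactly one $j$. Since $\vec{v}\notin\Delta$, there is an index $i'$, possibly equal to $i$, with $v_{i'}\not\preceq\vec{m_j}[i']$. Let $\vec{g}$ agree with $\vec{v}$ in the components $i,i'$ and vanish elsewhere. Component $i'$ shows that $\vec{g}\not\preceq\vec{m_j}$. Component $i$ shows that $\vec{g}\not\preceq\vec{m_{j'}}$ for $j'\ne j$, because $\vec{m_{j'}}[i]\in\{x_0,x_1,e_{j'}\}$. Thus $\vec{g}\in G$ and $\vec{g}\preceq\vec{v}$.
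\end{description}

\noindent{\bf Stage 2.}
Let $q_1,\ldots,q_n$ be the first $n$ primes above $2f+1$. They are bounded by a polynomial in $n$ and $r$. Let $M,\varphi,T$ be as in Lemma~\ref{lem:aggregation}, and let $F=F(T)$. All vectors in $\Delta\cup H$ have components below $f$, so $\varphi$ maps them into $[0,F]$. Define
\[
U=\varphi(G)+T\ \mbox{ and }\
V=\{0,\,F-\varphi(\vec{m_1}),\,\ldots,\,F-\varphi(\vec{m_r})\}+T \enspace .
\]
Both are subsets of $\nats_0$ that are closed under adding elements of $T$.
\begin{description}
\item[Claim 2:]
$\ints$ is the disjoint union of $F-V$, $\varphi(H)$ and $U$. Furthermore, $U+V\seq T$, and each of $T,U,V$ contains $[F+1,\infty)$.
\item[Proof of Claim 2:]
Since $T$ is symmetric, $F-T=\ints\sm T$. The elements of $T$ in $\varphi(\vec{m_j})-T$ are the divisors of $\varphi(\vec{m_j})$. The second part of Lemma~\ref{lem:aggregation} therefore gives
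\[ F-V=(\ints\sm T)\cup\varphi(\Delta) \enspace . \]
By Claim~1, $T$ is the union of $\varphi(\Delta)$, $\varphi(H)$ and $\varphi(G+R^n)=U$. This union is disjoint, because each element of $\varphi(\Delta\cup H)$ has only one preimage in $\nats_0^n$. This proves the first statement.

If $u\in U$, $v\in V$ and $u+v\notin T$, then $F-u-v\in T$ and hence $F-u\in V$. This contradicts the disjointness just shown. Finally, $[F+1,\infty)\seq T\seq V$, and the complement $(F-V)\cup\varphi(H)$ of $U$ has no element above $F$.
\end{description}

\noindent{\bf Stage 3.}
The following is a variant, with four residue classes, of the numerical duplication of~\cite{DS2013}. Set $\kappa=F+1$ and
\[
S=(4\cdot T)\ \cup\ (4\cdot U+4\kappa+1)\ \cup\ (4\cdot V+4\kappa+2)\ \cup\ (4\cdot T+8\kappa+3) \enspace .
\]
\begin{description}
\item[Claim 3:]
$S$ is a numerical semigroup. Its holes are the numbers
\begin{equation} \label{eq:holes}
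4\varphi(\vec{v})+4\kappa+1\ \mbox{ and }\ 4(F-\varphi(\vec{v}))+4\kappa+2\ \mbox{ with }\ \vec{v}\in H \enspace .
\end{equation}
\item[Proof of Claim 3:]
Each of the four parts of $S$ is closed under adding elements of $4\cdot T$. By Claim~2, $S$ contains every integer $z\ge8\kappa$ with $z\not\equiv3\pmod4$. Consider a sum of two elements of $S$, neither of which is divisible by $4$. It exceeds $8\kappa$. It is congruent to $3$ only if the summands come from the second and the third part, and then it lies in the fourth part because $U+V\seq T$. So $S$ is a numerical semigroup, and $F(S)=4F+8\kappa+3$.

The reflection $y\mapsto F(S)-y$ exchanges $4z$ with $4(F-z)+8\kappa+3$. Exactly one of these two numbers belongs to $S$, since $T$ is symmetric. The reflection also exchanges $4z+4\kappa+1$ with $4(F-z)+4\kappa+2$. Neither of these belongs to $S$ iff $z\notin U$ and $z\notin F-V$. By Claim~2, this means that $z\in\varphi(H)$.
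\end{description}

By Claim~3 and~(\ref{eq:tautology}), $S$ is symmetric iff $\psi$ is a tautology. Finally, $S$ is generated by the following numbers:
\[
\begin{array}{ll}
4\rho M/q_i & \mbox{for $\rho\in R_0\sm\{0\}$ and $i=1,\ldots,n$,} \\
4\varphi(\vec{g})+4\kappa+1 & \mbox{for $\vec{g}\in G$,} \\
4(F-\varphi(\vec{m_j}))+4\kappa+2 & \mbox{for $j=1,\ldots,r$,} \\
4\kappa+2\ \mbox{ and }\ 8\kappa+3 \enspace . &
\end{array}
\]
This list can be computed from $\psi$ in polynomial time.
\end{proof}

Since we know all holes of $S$, we can read off more.

\begin{corollary} \label{cor:type}
\mbox{}
\begin{enumerate}
\item
It is coNP-hard to decide whether a numerical semigroup is irreducible, and whether it is almost symmetric.
\item
Computing the type of a numerical semigroup is \#P-hard.
\item
There is $\varepsilon>0$ such that, unless $\mathrm{P}=\mathrm{NP}$, the type cannot be approximated in polynomial time within a factor $2^{\lambda^\varepsilon}$, where $\lambda$ is the length of the input.
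\end{enumerate}
\end{corollary}

\begin{proof}
Two of the holes in~(\ref{eq:holes}) differ by less than $4\kappa$. So they can be comparable in $S$ only through an element of $4\cdot T$. By Lemma~\ref{lem:aggregation}, the holes form, as a partial order, the disjoint union of $H$ and the opposite order of $H$. The maximal elements of $H$ are the total assignments that falsify $\psi$. Let $\alpha$ be their number, and let $\beta$ be the number of minimal elements of $H$. By Lemma~\ref{lem:holes}, $S$ has type $1+\alpha+\beta$.

Now add $k$ variables that do not occur in $\psi$. Minimal elements of $H$ assign no value to them, so the type becomes $1+2^k\alpha+\beta$.

For $k=1$, the set $H$ is either empty or contains two distinct comparable elements. So $S$ is either symmetric or not even almost symmetric, which gives the first assertion. The difference of the types for $k=1$ and $k=0$ is $\alpha$, which gives the second. For $k=n+r$, the type is $1$ if $\psi$ is a tautology and exceeds $2^k$ otherwise, while $\lambda$ is polynomial in $k$. This gives the third.
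\end{proof}

We turn to the Cohen--Macaulay property. Both reductions will start from the following promise version of the local postage stamp problem.
\begin{description}
\item[Instance:]
integers $L\ge1$ and $h\ge4$, and a set $B$ with $\{0,1,L\}\seq B\seq[0,L]$.
\item[Question:]
Is $\ell_B(x)\le h$ for all $x\in[0,L]$?
\item[Promise:]
The reflected set $L-B$ satisfies
\begin{equation} \label{eq:promise}
\forall x\in[0,L]:\ \ell_{L-B}(x)\le h-1 \enspace .
\end{equation}
\end{description}
Shallit~\cite{Sh2002} reduced the Frobenius problem to the local postage stamp problem by reflecting the generators at a large number. We use the same device and add denominations that enforce the promise.

\begin{theorem} \label{th:stamps}
The above problem is $\Pi_2^p$-hard, even under the promise~(\ref{eq:promise}).
\end{theorem}

\begin{proof}
Let $(Y,\theta)$ be an instance of the problem in Theorem~\ref{th:frobenius}. Let $P=2^p$ be the least power of $2$ above $2(\theta+\max Y)$, so that $P\ge8$. Set
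\[ h=4P,\qquad L=2hP=2^{2p+3},\qquad \xi=hP-\theta \enspace , \]
and let $B=C\cup C'$, where
\begin{eqnarray*}
C & = & \{0\}\cup\{2^i: 0\le i\le p\}\cup(P-Y) \enspace , \\
C' & = & \{\xi+1,L\}\cup\{L-2^i: 0\le i\le 2p+2\} \enspace .
\end{eqnarray*}
All elements of $C'$ exceed $\xi$. The set $L-B$ contains all powers of $2$ up to $L/2$. Every $x\in[0,L]$ is a sum of at most $2p+3\le h-1$ of them, so~(\ref{eq:promise}) holds. We also note that
\begin{equation} \label{eq:greedy}
\forall x\ge0:\ \ell_C(x)\le x/P+p \enspace .
\end{equation}

Suppose first that $[\theta,\infty)\seq\Span{Y}$, and let $x\in[0,L]$.
\begin{description}
\item[Case 1:] $x\le2P^2$. \\
By~(\ref{eq:greedy}), $\ell_B(x)\le2P+p\le h$.
\item[Case 2:] $2P^2<x\le\xi$. \\
Write $x=jP-y$ with $\theta\le y<\theta+P$. Then $2P<j\le h$. The number $y$ is a sum of at most $y<2P$ elements of $Y$. Hence $x$ is a sum of exactly $j$ elements of $\{P\}\cup(P-Y)$.
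\item[Case 3:] $x>\xi$. \\
Subtract from $x$ the largest of the numbers $\xi+1,L/2,3L/4\in C'$ that does not exceed $x$. The remainder is at most $L/4=hP/2$. By~(\ref{eq:greedy}), $\ell_B(x)\le1+h/2+p\le h$.
\end{description}

Suppose now that some $y\ge\theta$ lies outside $\Span{Y}$, and take the least one. Then $y<\theta+\min Y<P/2$. Let $x=hP-y\in[0,\xi]$ and assume that $\ell_B(x)\le h$. After padding with zeros, $x=b_1+\ldots+b_h$ with all $b_i\in C$. Thus $y=\sum_i(P-b_i)$. All these summands are non-negative, so $b_i>P/2$ for every $i$. This implies $P-b_i\in Y\cup\{0\}$ and hence $y\in\Span{Y}$, a contradiction.
\end{proof}

\begin{theorem} \label{th:cm}
The following problems are $\Pi_2^p$-complete:
\begin{enumerate}
\item
Given $A$, is the projective monomial curve of $A$ arithmetically Cohen--Macaulay?
\item
Given a numerical semigroup, is its tangent cone Cohen--Macaulay?
\end{enumerate}
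\end{theorem}

\begin{proof}
Both problems belong to $\Pi_2^p$ by Theorem~\ref{th:criteria} and Lemma~\ref{lem:upper}. For hardness, let $(L,h,B)$ be an instance of the postage stamp problem that satisfies~(\ref{eq:promise}).
\begin{description}
\item[Claim 1:]
For a ``yes''-instance, $\ell_B(x+kL)\ge\ell_B(x)+k-h+1$ for all $x,k\ge0$.
\item[Claim 2:]
For a ``no''-instance, there is $x\in[0,L]$ with $\ell_B(x)\ge h+1$ and $\ell_B(x+(h-2)L)\le h-1$.
\item[Proof of Claim 1:]
For $x=0$, we have $\ell_B(kL)=k$. Otherwise write $x=qL+\rho$ with $q\ge0$ and $1\le\rho\le L$. Then $\ell_B(x)\le q+h$, whereas $\ell_B(x+kL)\ge q+k+1$ because $\max B=L$.
\item[Proof of Claim 2:]
Pick any $x\in[0,L]$ with $\ell_B(x)>h$. By~(\ref{eq:promise}), and since $0\in L-B$, we can write $L-x=\sum_{i=1}^{h-1}(L-b_i)$ with $b_i\in B$. This says that $x+(h-2)L=\sum_{i=1}^{h-1}b_i$.
\end{description}

For the first problem, set $d=hL$ and $A=B\cup\{d\}$. For $0\le x<d$ and $j\ge0$, we have
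\begin{equation} \label{eq:length}
\ell_A(x+jd)=\min_{0\le i\le j}\big(\ell_B(x+id)+j-i\big) \enspace .
\end{equation}
For a ``yes''-instance and $i\ge1$, Claim~1 yields $\ell_B(x+id)\ge\ell_B(x)+(i-1)h+1\ge\ell_B(x)+i$. So the minimum in~(\ref{eq:length}) equals $\ell_B(x)+j$, and~(\ref{eq:acm}) holds. For a ``no''-instance, take $x$ from Claim~2. Adding two copies of $L$ to a shortest representation of $x+(h-2)L$ gives
\[ \ell_A(x+d)\le h+1\le\ell_B(x)=\ell_A(x) \enspace . \]
Since $x\in\Span{A}=\nats_0$, condition~(\ref{eq:acm}) fails.

For the second problem, set $m=(h-2)L$ and $S=\Span{m+B}$. As $m$ and $m+1$ are among the generators, $S$ is a numerical semigroup of multiplicity $m$. For $0\le x<m$ and $i\le j$,
\begin{equation} \label{eq:order}
x+jm\mbox{ is a sum of exactly $j-i$ generators}\ \Leftrightarrow\ \ell_B(x+im)+i\le j \enspace .
\end{equation}
The right-hand side can hold only for $i\ge0$.

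For a ``yes''-instance and $i\ge1$, Claim~1 yields
\[ \ell_B(x+im)+i\ge\ell_B(x)+(i-1)(h-1)\ge\ell_B(x) \enspace . \]
So whenever the right-hand side of~(\ref{eq:order}) holds for some $i$, it holds for $i=0$. Hence $\ord(x+jm)=j$ for all $x+jm\in S$, and~(\ref{eq:cone}) holds.

For a ``no''-instance, take $x\le L<m$ from Claim~2 and let $s=x+hm$. With $j=h$, the right-hand side of~(\ref{eq:order}) holds for $i=1$ and fails for $i=0$. Hence $s\in S$ and $\ord(s)=h-1$. For $k=\ell_B(x)-h\ge1$, however,~(\ref{eq:order}) gives $\ord(s+km)=h+k>\ord(s)+k$. So~(\ref{eq:cone}) fails.

In view of Theorems~\ref{th:criteria} and~\ref{th:stamps}, both problems are $\Pi_2^p$-hard.
\end{proof}

\section{Proof of Theorem~\ref{th:frobenius}} \label{sec:frobenius}

Consider a sentence $\forall X_1\exists X_2:\psi$, where $\psi$ is a nonempty CNF-formula with exactly three distinct variables per clause. (Shorter clauses can be padded with new existential variables.) We first translate it into the containment of a box in a monoid. We then absorb all vectors outside a translate of the box by additional generators and aggregate the coordinates into a single number. This combination of absorption and aggregation is used by Simon~\cite{Si2018} for the containment of linear sets.

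We introduce coordinates $j=1,\ldots,k$ and sets $W_j$ as follows. Each variable has a {\em selection coordinate} with $W_j=\{1\}$. Each variable of $X_1$ also has a {\em value coordinate} with $W_j=\{0,1\}$. Each clause has a coordinate with $W_j=\{2\}$. Note that $k\ge4$. Let $W=W_1\times\cdots\times W_k$.

The set $Q\seq\{0,1\}^k$ contains the unit vectors of the clause coordinates. It also contains one vector for each variable and each $b\in\{0,1\}$. This vector has the entry $1$ in the selection coordinate of the variable, the entry $b$ in its value coordinate (if there is one), and the entry $1$ in the coordinate of each clause in which the value $b$ makes a literal of this variable false. Its other entries are $0$.

A representation of $\vec{w}\in W$ over $Q$ selects exactly one value per variable, agrees with the values that $\vec{w}$ prescribes for $X_1$, and makes at most two literals false in each clause. Conversely, any such assignment is completed to a representation by unit vectors. Hence the sentence is true iff $W\seq\Span{Q}$. Any representation of a vector in $W$ has at most $2k$ summands.

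Now set
\[ K=2k^2+1,\qquad t=kK+k-1,\qquad \gamma=K+k+1,\qquad \beta=2\gamma,\qquad M=\beta^k \enspace . \]
For $\vec{v}\in\nats_0^k$, let $\nu(\vec{v})=\sum_{j}v_j\beta^{j-1}$. The generator with {\em cost} $c$ and {\em vector} $\vec{v}$ is the number $cM+\nu(\vec{v})$. Let $Y$ consist of the following generators:
\begin{itemize}
\item
the number $M$, with cost $1$ and vector $\vec{0}$;
\item
for each $\vec{q}\in Q$, a {\em $Q$-generator} with cost $k$ and vector $\vec{q}$;
\item
the {\em key}, with cost $t-2k^2=(k-1)K+k$ and vector $\gamma\cdot\vec{1}$;
\item
for each position $j$ and each digit $\delta\in[0,\beta-1]$, a {\em filler} with vector $\delta\cdot\vec{u_j}$, whose cost is $K+1$ if $\delta-\gamma\in W_j$ and $K$ otherwise.
\end{itemize}
Set $\theta=tM$. The instance $(Y,\theta)$ can be computed in polynomial time. Since $M\in Y$, we have $[\theta,\infty)\seq\Span{Y}$ iff $\theta+\nu(\vec{v})\in\Span{Y}$ for all $\vec{v}\in[0,\beta-1]^k$. The theorem therefore follows from two claims.
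\begin{description}
\item[Claim 1:]
If $\vec{v}\in[0,\beta-1]^k$ and $\vec{v}\notin\gamma\cdot\vec{1}+W$, then $\theta+\nu(\vec{v})\in\Span{Y}$.
\item[Claim 2:]
If $\vec{v}=\gamma\cdot\vec{1}+\vec{w}$ with $\vec{w}\in W$, then $\theta+\nu(\vec{v})\in\Span{Y}$ iff $\vec{w}\in\Span{Q}$.
\item[Proof of Claim 1:]
Use one filler for each digit of $\vec{v}$. At least one of them costs only $K$, so the total cost is at most $t$. Add copies of $M$ to reach the cost $t$.
\item[Proof of Claim 2:]
If $\vec{w}\in\Span{Q}$, use the key, at most $2k$ $Q$-generators, and copies of $M$.

Conversely, consider a representation of $\theta+\nu(\vec{v})$, and let $\vec{z}$ be the sum of its vectors. Since $\nu(\vec{v})<M$, its total cost is at most $t$. Moreover, $\nu(\vec{z})\equiv\nu(\vec{v})\pmod M$.

Suppose that the key is used. The remaining cost is at most $2k^2<K$. So there is no filler and no second key, and there are at most $2k$ $Q$-generators. All components of $\vec{z}$ are then at most $\gamma+2k<\beta$. Hence $\vec{z}=\vec{v}$ and $\vec{w}\in\Span{Q}$.

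Suppose that the key is not used. The cost bound allows at most $k$ fillers and at most $K$ $Q$-generators. Add their vectors as numbers in base $\beta$. By induction on the position, every carry is at most $k$, because $k(\beta-1)+K+k<(k+1)\beta$. A position without a filler would receive a digit of at most $K+k<\gamma$, whereas all digits of $\vec{v}$ are at least $\gamma$. So there is exactly one filler per position. The fillers cost at least $kK$, which leaves less than $k$ and excludes all $Q$-generators. But then the fillers carry precisely the digits of $\vec{v}$, and their total cost is $k(K+1)>t$. This case is therefore impossible. \qed
\end{description}

\section{Open Problems} \label{sec:open}

The recognition of symmetric numerical semigroups is coNP-hard and belongs to $\Pi_2^p$. We do not know its exact complexity. In a symmetric semigroup with known Frobenius number $F$, a representation of $F-z$ certifies that $z$ has none. So both membership and non-membership have short certificates, and this is an obstacle to encoding an inner existential quantifier. Does the recognition problem belong to coNP?

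Our reduction for symmetry does not control the lengths of representations. We therefore also leave open whether the recognition of arithmetically Gorenstein projective monomial curves is coNP-hard.

\end{document}
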